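\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\expspace}{\textup{\textsc{ExpSpace}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\uproj}[2]{\pi^{\forall}_{#1}(#2)}
\newcommand{\blank}{\square}
\newcommand{\start}{{\vdash}}

\begin{document}

\title{One sliding window makes universal projection hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation on words is automatic if a finite automaton recognises it by reading
its arguments in parallel. Such relations are closed under universal
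quantification, but at a high price. Haase and Pi\'orkowski proved that, for a
relation given by an NFA, deciding whether any word survives a single universal
quantifier is \expspace-complete, and that the surviving words may need an NFA
of doubly exponential size. Their lower bounds rest on an intricate encoding of
tilings.

In this paper, we give a short and self-contained proof of both results. A
universally quantified word can slide a window of exponential length along
another word, while a small NFA tests what the window shows. Applying this test
to the plain concatenation of the configurations of a Turing machine gives
hardness. Applying it to periodic words gives the blow-up, with automata of size
$O(n^2)$ instead of $O(n^4)$.
\end{abstract}

\maketitle

\section{Introduction}

The first-order theory of an automatic structure~\cite{KN95,BG00} can be decided
by translating formulas into finite automata, one logical operation at a time.
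On non-deterministic automata (NFA), an existential quantifier costs almost
nothing, since it merely erases one track of the input. A universal quantifier is
usually rewritten as $\neg\exists\neg$, which costs two subset constructions.
The complexity of model checking for a bounded number of quantifier alternations
was studied by Kuske~\cite{Kus09}.

Haase and Pi\'orkowski~\cite{HP26} showed that the two exponentials cannot be
avoided, even for one quantifier applied to one binary relation. Given an NFA for
a relation $R$, it is \expspace-complete to decide whether some word $u$
satisfies $(u,v)\in R$ for all words $v$. Their reduction lets $u$ encode a
tiling of width $2^n$. Every tile is embedded in its own copy of a word of length
$2^n+1$, called a comb, and the place where it is inserted identifies its column.
Six conditions characterise the correct encodings. Three of them compare pieces
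of combs across all suffixes of $u$, and they are turned into automata with the
help of a calculus of filters.

The purpose of this paper is to prove the same theorem without this machinery.
We move all counting from $u$ into the quantified word $v$. An intended $v$
consists of some filler followed by a fixed word $z$ of exponential length, which
serves as a yardstick. The automaton accepts if $v$ does not have this form, or
if the part of $u$ that lies opposite $z$ passes a regular test. The first
alternative is cheap for an NFA, which only has to guess one bit of a binary
counter that goes wrong. Quantifying over $v$ now applies the test to every window
of $u$ of length $|z|$. Thus $u$ can simply list the configurations of a Turing
machine. It carries no addresses and no separators, so none have to be validated
or compared. The whole lower bound uses one counter and one test.

The ingredients have a long history. Checking a computation by comparing letters
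at an exponential distance goes back to Meyer and Stockmeyer~\cite{MS72}. That
hiding letters in a product of automata leads to \expspace-hard problems is
known in concurrency theory~\cite{Rab97,VK02}. The closest argument we know is
that of Masopust and Yin~\cite{MY19} for modular discrete event systems. They
implement the expressions of Meyer and Stockmeyer by products of small automata,
with separate counters for the different kinds of error. The counter in
Lemma~\ref{lem:yardstick} is theirs, up to counting downwards and allowing
filler. Its trace is essentially the comb, which~\cite{HP26} also describes as an
intersection of small automata. Related \expspace\ lower bounds locate cells
by binary addresses~\cite{CDLV02,DOSSW26} or by residues modulo
primes~\cite{CEKW24}. Our contribution is the window lemma
(Lemma~\ref{lem:window}), which places the counter on the quantified track, and
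the short derivation of both lower bounds from it. The upper bound is the usual
double complementation, as in~\cite{HP26}, and is included for completeness.

\section{Preliminaries}

\subsection{Words and automata}

Positions in a finite or infinite word $w$ are numbered from $1$. We write $w[i]$
for the letter at position $i$, and $w[i,j]$ for $w[i]\cdots w[j]$. An NFA $\cA$
with states $Q$, alphabet $\Sigma$ and transitions $\delta$ may have several
initial states. Its language is $\lang{\cA}$, and its size is
$|\cA|=|Q|+|\Sigma|+|\delta|$. We use three textbook constructions, all
computable in logarithmic space.

\begin{fact}\label{fact:closure}
Let $L$ and $L'$ have NFA with $q$ and $q'$ states. Then $L\cup L'$ has an NFA
with $q+q'$ states, and $L\cap L'$ has one with $qq'$ states. If a homomorphism
$g$ maps each letter to a letter or to $\varepsilon$, then $g^{-1}(L)$ has an NFA
with $q$ states.
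\end{fact}

The last of these automata treats a letter $a$ like $g(a)$, and stays in its
current state if $g(a)=\varepsilon$.

\subsection{Automatic relations}

Let $\Sigma$ be a non-empty alphabet, let $\#\notin\Sigma$ be a padding symbol,
and put $\Sigma_\#=\Sigma\cup\{\#\}$. The \emph{convolution}
$w_1\otimes\cdots\otimes w_r$ of words $w_1,\dots,w_r\in\Sigma^*$ is the word
over $\Sigma_\#^r$ whose $i$th track is $w_i$, padded on the right with $\#$ to
the length of the longest $w_j$. The set $C_r$ of all such convolutions has a
deterministic automaton with $2^r$ states. It remembers which tracks have ended,
and uses the set of all tracks as its rejecting sink.

An NFA \emph{for} a relation $R\subseteq(\Sigma^*)^r$ accepts exactly the
convolutions of the tuples in $R$, and $R$ is \emph{automatic} if it has such an
NFA. The \emph{universal projection} of $R\subseteq(\Sigma^*)^{d+k}$ is
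\[
  \uproj{d}{R}=\{\bar u\in(\Sigma^*)^d \mid
  (\bar u,\bar v)\in R\text{ for all }\bar v\in(\Sigma^*)^k\}.
\]
Sections~\ref{sec:hard} and~\ref{sec:upper} prove the main theorem of~\cite{HP26}.

\begin{thm}\label{thm:main}
The following problem is \expspace-complete under logarithmic-space reductions:
given $d$, $k$ and an NFA for a relation $R\subseteq(\Sigma^*)^{d+k}$, is
$\uproj{d}{R}$ non-empty? It remains \expspace-hard when $d=k=1$.
\end{thm}

\section{Non-emptiness of a universal projection is \expspace-hard}
\label{sec:hard}

\subsection{Computations as words}

Fix a language in \expspace\ and a deterministic single-tape Turing machine $M$
deciding it. Number the tape cells by the integers. On input $w$, the machine
starts in state $q_0$ on cell~$2$, which holds the blank $\blank$, and $w$ is
written immediately to the right of this cell. We may assume that the input and
all visited cells lie strictly between cells $1$ and $m=2^{p(|w|)}$, for a fixed
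polynomial $p$. A halting configuration is repeated forever.

Let $\Gamma$ consist of the tape symbols and of the pairs of a state and a tape
symbol, where a pair marks the position of the head. Let $F\subseteq\Gamma$ be
the set of pairs with an accepting state, and put $s=(q_0,\blank)$. Write
$c_t\in\Gamma^m$ for the contents of cells $1,\dots,m$ after $t$ steps, and let
\[
  x=c_0\,c_1\,c_2\cdots .
\]
Then $M$ accepts $w$ if and only if $x$ contains a letter from $F$.

The next content of a cell is a fixed function $f\colon\Gamma^3\to\Gamma$ of the
current contents of its left neighbour, the cell itself and its right neighbour.
Hence
\begin{align}
  x[1,m+1]&=\blank\,s\,w\,\blank^{m-|w|-1},\label{eq:init}\\
  x[i+m+1]&=f(x[i],x[i+1],x[i+2])\qquad\text{for all }i\ge1.\label{eq:step}
\end{align}
Equation~\eqref{eq:step} also holds where two configurations meet. Every $c_t$
begins and ends with $\blank$, so the letter borrowed from the adjacent
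configuration is a blank, just like the true neighbour in cell $0$ or $m+1$.
By induction on the position, \eqref{eq:init} and~\eqref{eq:step} determine every
letter of $x$.

\subsection{The reduction}

An \emph{$N$-window} of a finite word $u$ is a factor of length $N$ of the
infinite word $u\#^\omega=u\#\#\cdots$. In particular, a window may extend beyond
the end of $u$. The following lemma is proved in Section~\ref{sec:automaton}.

\begin{lem}[window lemma]\label{lem:window}
Given NFA for $L\subseteq\Delta^*$ and $K\subseteq\Delta_\#^*$, and a number
$N\ge1$ written in binary with $n$ bits, one can construct in logarithmic space
an NFA for a binary relation $R$ such that
\[
  \uproj{1}{R}=\{u\in L\mid\text{every $N$-window of $u$ belongs to $K$}\}.
\]
If the NFA for $L$ and $K$ are fixed, it has $O(n)$ states and size $O(n^2)$.
\end{lem}

We apply it with $\Delta=\Gamma\cup\{\start\}$ for a fresh letter $\start$, with
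$N=m+2$, and with
\begin{align*}
  L&=\start\,\Gamma^*F\,\Gamma^*,\\
  K&=\start\,\blank\,s\,w\,\blank^*\ \cup\
     \bigcup_{a,b,c\in\Gamma}a\,b\,c\;\Gamma^*f(a,b,c)\ \cup\ \Gamma^*\#^+ .
\end{align*}
As $M$ is fixed, these languages have NFA with $|w|+O(1)$ states. Both automata
and the $p(|w|)+1$ bits of $N$ can be written down in logarithmic space. The
lower bound of Theorem~\ref{thm:main} therefore follows from the next lemma.

\begin{lem}
For the resulting relation $R$, we have $\uproj{1}{R}\neq\emptyset$ if and only
if $M$ accepts $w$.
\end{lem}

\begin{proof}
Consider the $N$-windows of $\start y$, where $y\in\Gamma^*$. The first window
begins with $\start$, so it belongs to $K$ exactly when $y$ begins with the word
in~\eqref{eq:init}. Any later window that contains $\#$ lies in $\Gamma^*\#^+$.
The remaining windows are the words $y[i,i+m+1]$ with $1\le i\le|y|-m-1$, and
such a word belongs to $K$ exactly when $y$ satisfies~\eqref{eq:step} at $i$.
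So all windows belong to $K$ if and only if $y$ is a prefix of $x$ of length
greater than $m$. There is such a $y$ with $\start y\in L$ if and only if $x$
contains a letter from $F$.
\end{proof}

\subsection{Construction of the automaton}\label{sec:automaton}

It remains to prove the window lemma. Let $D=\{0,\dots,n-1\}$ be a set of fresh
letters, called \emph{digits}, and put $\Sigma=\Delta\cup D$.

\begin{lem}[yardstick]\label{lem:yardstick}
There is a word $z\in D^*$ of length $N$ such that $\Sigma^*\setminus\Delta^*z$
has an NFA with $3n$ states, constructible in logarithmic space.
\end{lem}

\begin{proof}
Write $N=\sum_{i<n}\nu_i2^i$ with $\nu_i\in\{0,1\}$. For each $i<n$, define a
deterministic automaton $\cB_i$ with states $0$, $1$ and a sink. Its initial
state is $\nu_i$, its only final state is $0$, and its transitions are
\[
  b\xrightarrow{\,j\,}b\ \ (j<i),\qquad
  1\xrightarrow{\,i\,}0,\qquad
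  0\xrightarrow{\,j\,}1\ \ (j>i),\qquad
  \nu_i\xrightarrow{\,a\,}\nu_i\ \ (a\in\Delta),
\]
where $b\in\{0,1\}$ and $j\in D$. All other transitions lead to the sink.

Run these automata in parallel. As long as none is in its sink, their states are
the bits of a number $c$, initially $N$, and they all accept exactly when $c=0$.
A letter from $\Delta$ avoids the sinks if and only if $c=N$, and it leaves $c$
unchanged. A digit $j$ avoids the sinks if and only if bit $j$ of $c$ is $1$ and
all lower bits are $0$. It then flips these $j+1$ bits, turning $c$ into $c-1$.
There is exactly one such digit if $c>0$, and none if $c=0$. Hence
$\bigcap_i\lang{\cB_i}=\Delta^*z$ for a single word $z$ of $N$ digits. For the
complement, swap final and non-final states in each $\cB_i$ and take the disjoint
union.
\end{proof}

\begin{exa}
For $N=6$, the yardstick is $z=102010$. Below, the word $v=aaa\,z$ selects the
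window $abab\#\#$ of $u=abbabab$:
\[
  \begin{array}{r@{\qquad}ccc|cccccc|}
    \cline{5-10}
    u & a&b&b& a&b&a&b&\#&\#\\
    v & a&a&a& 1&0&2&0&1&0\\
    \cline{5-10}
  \end{array}
\]
\end{exa}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $h$ be the homomorphism on $(\Sigma_\#^2)^*$ that maps $(a,b)$ to $a$ if
$b\in D$, and to $\varepsilon$ otherwise. Define
\[
  R=\{(u,v)\in L\times\Sigma^*\mid v\notin\Delta^*z\ \text{ or }\
  h(u\otimes v)\in K\}.
\]
For $v\in\Delta^jz$, the word $h(u\otimes v)$ is the window
$(u\#^\omega)[j+1,j+N]$. Every $j\ge0$ arises in this way, and the words
$v\notin\Delta^*z$ impose no condition on $u\in L$. So $\uproj{1}{R}$ is as
claimed.

Let $g_1$ and $g_2$ be the homomorphisms that extract the first and the second
track and erase $\#$. The convolutions of the pairs in $R$ form the language
\[
  C_2\ \cap\ g_1^{-1}(L)\ \cap\
  \bigl(g_2^{-1}(\Sigma^*\setminus\Delta^*z)\ \cup\ h^{-1}(K)\bigr),
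\]
so Fact~\ref{fact:closure} and Lemma~\ref{lem:yardstick} provide the NFA. If the
automata for $L$ and $K$ are fixed, it has $O(n)$ states and $O(n^2)$ letters.
Only the $O(n)$ letters in $\Delta_\#\times\Sigma_\#$ label transitions, and each
state has $O(1)$ successors per letter. The size is thus $O(n^2)$.
\end{proof}

\section{Universal projection causes a doubly exponential blow-up}

The blow-up needs no Turing machine. It suffices to compare the two ends of the
window and to apply the standard fooling-set argument~\cite{Bir92}.

\begin{prop}\label{prop:size}
For every $n\ge1$, there is an NFA with $O(n)$ states and size $O(n^2)$ for a
binary relation $R_n$ such that every NFA for $\uproj{1}{R_n}$ has at least
$2^{2^n}$ states.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:window} with $\Delta=\{a,b\}$, $N=2^n+1$, $L=\Delta^*$ and
\[
  K=a\Delta^*a\ \cup\ b\Delta^*b\ \cup\ \Delta^*\#^+ .
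\]
Then $\uproj{1}{R_n}$ consists of the words over $\Delta$ in which any two
letters at distance $2^n$ agree. For $y,y'\in\Delta^{2^n}$, it therefore contains
$yy'$ if and only if $y=y'$. Take an NFA for this language. For each such $y$,
fix an accepting run on $yy$ and let $q_y$ be the state reached halfway. If
$q_y=q_{y'}$, then $yy'$ is accepted, and so $y=y'$. Hence the $2^{2^n}$ states
$q_y$ are distinct.
\end{proof}

\section{Non-emptiness of a universal projection is in \expspace}
\label{sec:upper}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Given an NFA $\cA$ for $R\subseteq(\Sigma^*)^{d+k}$, one can decide in
exponential space whether $\uproj{d}{R}\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\cA$ have $q$ states. Complement it by the subset construction and intersect
the result with $C_{d+k}$. This gives an automaton with $2^{q+d+k}$ states for
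the complement of $R$. Replace each transition label by its first $d$ components,
or by $\varepsilon$ if these are all $\#$, and eliminate the
$\varepsilon$-transitions without adding states. The resulting NFA $\cB$ accepts
the convolution of $\bar u$ exactly when $(\bar u,\bar v)\notin R$ for some
$\bar v$. Thus the convolutions of the tuples in $\uproj{d}{R}$ form the language
$C_d\setminus\lang{\cB}$.

Since $q+d+k\le|\cA|$, we can construct $\cB$ in exponential space. We then guess
a word of $C_d\setminus\lang{\cB}$ letter by letter, storing only the state of
the automaton for $C_d$ and the set of states that $\cB$ can have reached. This
takes non-deterministic exponential space, and Savitch's theorem~\cite{Sav70}
finishes the proof.
\end{proof}

For $d=k=1$, the same construction gives a deterministic automaton for
$\uproj{1}{R}$ with $2^{2^{O(q)}}$ states. In terms of the number of states,
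Proposition~\ref{prop:size} is therefore optimal up to a constant factor in the
top exponent.

\section{Conclusion}

We have derived the \expspace-hardness of universal projection and its doubly
exponential blow-up from a single fact: one universal quantifier over a small NFA
can impose a regular condition on all windows of a length given in binary. The
window lemma does not mention machines or tilings, so it may be useful for other
problems of the form $\exists u\,\forall v$ on automatic relations. We have not
revisited the lower bounds for B\"uchi arithmetic in~\cite{HP26}, where relations
are given by formulas rather than by automata.

\end{document}
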